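# Two-Loop Electroweak Corrections to the Masses of Light Singlet-like Higgs Bosons in the Real and Complex NMSSM

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the two-loop corrections involving the electroweak gauge couplings to the masses of light singlet-like Higgs bosons in the NMSSM. These terms vanish in the gaugeless limit used by existing two-loop NMSSM calculations, but they grow with the square of the higgsino and heavy Higgs masses. The result is complete at leading power in these masses and holds for arbitrary gaugino masses and CP-violating phases. It is analytic, gauge independent and infrared finite, and is given in both mixed on-shell/$\overline{\rm DR}$ schemes of NMSSMCALC. For $\lambda=0.65$, $\tan\beta=2$ and a higgsino mass of 1 TeV, it lowers a singlet mass of 95 GeV by 1.4 to 2.3 GeV in the examples considered.

## 1 Introduction

The mass of the Higgs boson found at the LHC is measured much more precisely than supersymmetric models can predict it. The same would be true of a second light scalar observed in the diphoton channel. Interpreting such a state requires the higher-order corrections to its mass.

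The Next-to-Minimal Supersymmetric Standard Model (NMSSM) [1] contains two singlet-like Higgs bosons, which can be light even if the higgsinos and the second Higgs doublet are heavy. Their squared masses then receive corrections proportional to the square of the heavy scale $M$. For $M$ of order $4\pi v$, with $v=246$ GeV, the two-loop terms of this kind are parametrically as large as ordinary one-loop terms.

The program NMSSMCALC of Baglio et al. [2] originally provided the masses at one loop. It now includes the orders $\alpha_t\alpha_s$, $\alpha_t^2$ and $(\alpha_t+\alpha_\lambda+\alpha_\kappa)^2$ [3], and a resummed prediction of the SM-like mass [4]. Ref. [5] describes its status in 2026. Two-loop $\overline{\rm DR}$ results were given in [6]. The two-loop diagrams in all these calculations are evaluated at vanishing electroweak gauge couplings, cf. the review [7].

Beyond the gaugeless limit there are results for the MSSM [8], and generic expressions for the effective potential [9] and scalar self-energies [10]. To our knowledge these have not been turned into renormalised NMSSM mass corrections. The scale-dependent logarithms are implied by the known renormalisation group equations [1, 11].

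Starting from the vacuum diagrams of [9], we derive

- all two-loop corrections of order $M^2$ to the light Higgs masses that contain $g_1$ or $g_2$, in the real and complex NMSSM and in both schemes of [2];
- a closed expression for two light singlets, which supplies the missing two-loop terms of the singlet–singlino mass sum rule at leading power;
- a closed expression for a light pseudoscalar with arbitrary $\kappa$ and $A_\lambda$.

We do not calculate the two-loop electroweak terms of order $vM$ and $v^2$. The prediction for the SM-like Higgs boson therefore improves only through its singlet admixture. Decay widths are not treated.

Section 2 fixes the Lagrangian. Section 3 derives the corrections in the real NMSSM, and Section 4 extends them to complex parameters. Section 5 gives closed expressions, Section 6 contains checks, and Section 7 summarises.

## 2 The NMSSM Lagrangian

We follow the conventions of [2]. The superpotential contains $-\lambda\hat S\,\hat H_d\!\cdot\!\hat H_u+\kappa\hat S^3/3$, and the bino and wino mass parameters are $M_1$ and $M_2$. To second order in the doublets the Higgs potential is

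$$
\begin{aligned}
V={}&m_S^2|S|^2+|\kappa|^2|S|^4+\tfrac23{\rm Re}(\kappa A_\kappa S^3)
+\sum_{q=u,d}(m_{H_q}^2+|\lambda S|^2)|H_q|^2\\
&-\big[(\lambda A_\lambda S+\lambda\kappa^*S^{*2})\,H_d\!\cdot\!H_u+{\rm h.c.}\big].
\end{aligned}\tag{1}
$$

The vacuum expectation values of $H_d^0$, $H_u^0$ and $S$ are $v\cos\beta/\sqrt2$, $e^{i\varphi_u}v\sin\beta/\sqrt2$ and $e^{i\varphi_s}v_s/\sqrt2$. We write

$$
S=\langle S\rangle e^{\rho+i\theta},\qquad \mu=\lambda\langle S\rangle,\qquad s=\sin2\beta,\qquad c=\cos2\beta .
$$

To linear order the singlet fields are $h_s=v_s\rho$ and $a_s=v_s\theta$.

In both schemes of [2] the loop-corrected tadpoles vanish. This fixes $m_{H_u}^2$, $m_{H_d}^2$, $m_S^2$, ${\rm Im}A_\lambda$ and ${\rm Im}A_\kappa$. The parameters $\lambda$, $\kappa$, $v_s$, $\tan\beta$, ${\rm Re}A_\kappa$ and the phases are $\overline{\rm DR}$ quantities. The remaining input is the pole mass $M_{H^\pm}$ in the first scheme and the running ${\rm Re}A_\lambda$ in the second. By $\overline{\rm DR}$ we mean the usual variant $\overline{\rm DR}'$ [9].

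With the renormalisation scale $Q$, we abbreviate

$$
\varepsilon=\frac1{16\pi^2},\quad N_1=\frac{g_1^2}2,\quad N_2=\frac{3g_2^2}2,\quad
L_t=\ln\frac t{Q^2},\quad J_t=J(t)=t(L_t-1).
$$

Here $g_1$ is the hypercharge coupling, and $N_a$ is $g_a^2$ times the trace of the Casimir operator over a doublet. The other loop functions are defined in the Appendix.

## 3 Two-loop corrected Higgs boson masses in the real NMSSM

We take $\lambda>0$ in this section. The other sign is covered by Section 4.

### 3.1 The Higgs sector with light singlets

In a constant singlet background the squared higgsino mass is $u=|\lambda S|^2$. After a rephasing, the mass matrix of $H_u$ and the conjugate of $H_d$ is

$$
\mathcal M=\begin{pmatrix}m_{H_u}^2+u&-\sqrt u\,B^*\\-\sqrt u\,B&m_{H_d}^2+u\end{pmatrix},
\qquad B=A+k\,e^{\rho-3i\theta},
\tag{2}
$$

with $A=A_\lambda$ and $k=\kappa v_s/\sqrt2$. We call its heavy eigenvalue $x$ and its light eigenvalue $y$. Bars denote vacuum values.

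Up to terms of order $v^2$, the tree-level tadpole conditions say that $(\sin\beta,\cos\beta)$ is a null vector of $\bar{\mathcal M}$. Hence $\bar y=0$, $\bar x=M_{H^\pm}^2$ and $\bar B=\bar xs/(2\sqrt{\bar u})$. The field dependence is then

$$
u=\bar ue^{2\rho},\qquad x+y=\bar x+2(u-\bar u),\qquad
D\equiv x-y=\sqrt{\bar x^2c^2+4u|B|^2}.
\tag{3}
$$

The field-dependent counterparts of $c$ and $s$ are $\tilde c=c\bar x/D$ and $\tilde s=2\sqrt u|B|/D$.

Let $|\mu|$ and $M_{H^\pm}$ be of order $M\gg v$, and let one or both singlets be light. We assume that, once the heavy fields are integrated out, all masses and cubic couplings of the remaining theory are at most of order $v$.

For the coupling of a light singlet $n$ to the light doublet this is automatic. That coupling produces the mixing entry $v\,\partial y/\partial n$, and a positive mass matrix with diagonal entries of order $v^2$ cannot have larger off-diagonal entries. Up to loop corrections, therefore,

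$$
\partial y/\partial n=\mathcal O(v).
\tag{4}
$$

Loops of light fields are understood to be evaluated with the parameters of the low-energy theory. By dimensional analysis they contribute $\mathcal O(v^2)$ to a squared pole mass. The same holds for wave-function factors and higher-dimensional operators, and thus for the whole momentum dependence. The mass parameter of the light doublet is traded for $v$.

Terms of order $M^2$ can then enter only through the matching of the singlet mass parameters. This matching is given by second derivatives of the effective potential at $H_u=H_d=0$, keeping only its hard part, in which all loop momenta are of order $M$ [12].

Two simplifications follow. At $H_u=H_d=0$ no mass depends on the gauge couplings, so products of one-loop singlet self-energies do not contribute at the order considered. Also, the tree-level singlet masses depend on $M_{H^\pm}$, $M_W$, $M_Z$ and $e$ only through terms of order $v^2$, so the two-loop counterterms of these parameters are not needed.

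### 3.2 The two-loop singlet potential

At $H_u=H_d=0$ the gauge symmetry is unbroken and the potential of the gauge-invariant field $S$ is gauge independent. For each gauge factor $a$ we define

$$
z=|M_a|^2,\qquad \Omega=u\,{\rm Re}(M_aB^*),
$$

and suppress the index $a$ on such quantities.

We use Eqs. (4.3)–(4.10) of [9] with the $\overline{\rm DR}'$ functions of that paper. For massless gauge bosons the required functions are

$$
\begin{aligned}
&F_{SSV}(t,t,0)=-3J_t^2+8tJ_t-8t^2,\qquad F_{FFV}(u,u,0)=4uJ_u-4u^2,\\
&F_{\overline{FF}V}(u,u,0)=6\,(2J_u-2u-J_u^2/u),\qquad F_{SS}(t,t')=J_tJ_{t'},\qquad F_{VS}=0,\\
&F_{FFS}(u,z,t)\equiv f(t)=J_uJ_z-J_t(J_u+J_z)+(u+z-t)I(t,u,z),\\
&F_{\overline{FF}S}(u,z,t)=2I(t,u,z).
\end{aligned}
$$

The sfermion and gaugino masses do not depend on $S$, and no cubic scalar vertex contains a gauge coupling. This leaves three classes of $S$-dependent diagrams.

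*Gauge boson exchange.* The couplings are diagonal in the mass basis. Each scalar doublet gives $\frac12N_aF_{SSV}=N_a\Phi_S$, and the Dirac higgsino gives $N_a(F_{FFV}-uF_{\overline{FF}V})=N_a\Phi_F$, where

$$
\Phi_S(t)=-\tfrac32J_t^2+4tJ_t-4t^2,\qquad \Phi_F(u)=6J_u^2-8uJ_u+8u^2 .
$$

*Gaugino exchange.* The vertex has strength $\sqrt2g_a$. Without mass insertions the scalar mixing drops out by unitarity, giving $2N_a[f(x)+f(y)]$. With both mass insertions the scalar line connects $H_u$ to $H_d$ and supplies the off-diagonal element of the matrix function $I(\mathcal M,u,z)$. Together with its conjugate, this diagram gives $-8N_a\Omega\,[I(x,u,z)-I(y,u,z)]/D$.

*$D$-terms.* With $\tau_3={\rm diag}(1,-1)$, the exchange contraction gives $\frac12N_a{\rm Tr}[\tau_3J(\mathcal M)\tau_3J(\mathcal M)]$. The direct contraction survives only for hypercharge. It gives $g_1^2\Xi^2/2$, where $\Xi=\tilde c\,(J_x-J_y)$ plus an $S$-independent sfermion term.

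The sum is $\varepsilon^2\big[\sum_aN_aW+g_1^2\Xi^2/2\big]$, with

$$
\begin{aligned}
W={}&\Phi_F(u)+\Phi_S(x)+\Phi_S(y)+2f(x)+2f(y)\\
&+\tfrac12\tilde c^2(J_x^2+J_y^2)+\tilde s^2J_xJ_y-\frac{8\Omega}D\big[I(x,u,z)-I(y,u,z)\big].
\end{aligned}\tag{5}
$$

In the MSSM [8] these diagrams give only a constant vacuum energy. Here they generate singlet masses through Eqs. (2) and (3).

### 3.3 Renormalisation

The one-loop counterterms of the doublet sector contain gauge couplings and must be inserted into the one-loop potential. The gauge part of the doublet self-energy, defined as an addition to $\mathcal M$, is

$$
\varepsilon\Big[\sum_a\tfrac12N_a\,\pi(p^2)+\tfrac12g_1^2\,\Xi\,\tau_3\Big].
$$

The standard one-loop integrals [10] give, in the vacuum,

$$
\begin{aligned}
\pi(p^2)={}&2\big[(u+z-p^2)B_0(p^2)-J_u-J_z\big]\mathbb 1
+4\sqrt u\,B_0(p^2)\begin{pmatrix}0&M_a^*\\M_a&0\end{pmatrix}\\
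&+J_x\,\tau_3\mathbb P\tau_3+\pi_V(p^2).
\end{aligned}\tag{6}
$$

Here $\mathbb P=(\mathcal M-y)/D$ projects on the heavy doublet. The gauge boson term $\pi_V$ is diagonal in the mass basis. In any covariant gauge it vanishes for the light doublet at $p^2=0$ and equals $x(7-3L_x)$ for the heavy doublet at $p^2=x$.

The tadpole conditions require the corrected mass matrix at $p^2=0$ to keep the null vector $(\sin\beta,\cos\beta)$. The hypercharge term is cancelled by the constant counterterm $-\frac12\varepsilon g_1^2\bar\Xi\tau_3$. For the rest, in units of $\varepsilon N_a/2$, the general Hermitian solution is

$$
\delta\bar{\mathcal M}=-[\pi(0)-\pi_V(0)]-P\,\bar{\mathbb P},
\tag{7}
$$

with one real constant $P$. Define the vacuum quantities

$$
b_0=B_0(0),\quad b_1={\rm Re}B_0(\bar x),\quad \bar J=J_{\bar x},\quad
\sigma=\bar u+z-\bar x,\quad \omega=2\bar\Omega/\bar x=s|\mu|\,{\rm Re}M_a .
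$$

The off-diagonal element of Eq. (7) is $-\sqrt{\bar u}\,\delta A$, with

$$
\delta A=4M_ab_0+\bar B(\bar J-P)/\bar x .
\tag{8}
$$

In the first scheme the heavy diagonal element of ${\rm Re}\,\pi(\bar x)+\delta\bar{\mathcal M}$ vanishes. In the second scheme $\delta A=0$, and $\bar x$ is the tree-level squared mass. These conditions give

$$
P=\begin{cases}
\bar x(7-3L_{\bar x}-2b_0)+2(\sigma-2\omega)(b_1-b_0)&\text{first scheme},\\[2pt]
\bar J+4\bar xb_0M_a/\bar B&\text{second scheme}.
\end{cases}\tag{9}
$$

In the first scheme, our estimate of the power corrections assumes that $M_{H^\pm}$ is not close to the threshold $|\mu|+|M_a|$.

Away from the vacuum the diagonal elements of $\delta\mathcal M$ are constant, while the off-diagonal ones scale as $\sqrt u$. The one-loop potential of the doublet superfields is

$$
V^{(1)}=x^2(L_x-\tfrac32)+y^2(L_y-\tfrac32)-2u^2(L_u-\tfrac32).
\tag{10}
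$$

Since $\partial V^{(1)}/\partial x=2J_x$, the insertion adds $J_x\,\delta x+J_y\,\delta y$ to $W$. Here $\delta y={\rm Tr}[\delta\mathcal M(1-\mathbb P)]$ and

$$
\begin{aligned}
\delta x={\rm Tr}[\delta\mathcal M\,\mathbb P]={}&-2\big[(\bar u+z)b_0-J_{\bar u}-J_z\big]+\frac{8\Omega b_0}D\\
&-\frac{P+\bar J}2\Big(1+\frac{c^2\bar x}D\Big)-\frac{P-\bar J}2\,\frac{s^2\bar x\,w}D,
\qquad w=\frac{u\,{\rm Re}B}{\bar u\bar B}.
\end{aligned}\tag{11}
$$

The hypercharge term becomes $g_1^2(\Xi-\bar\Xi)^2/2$, up to a constant.

### 3.4 The mass corrections

Individual terms of Eq. (5) have singular derivatives at $y=0$. They cancel by the mechanism known from the Goldstone boson catastrophe [13]. For small $y$, Eq. (2.29) of [9] can be written as

$$
I(y,u,z)=I_0+yI_1+J_yB_0(0)+\mathcal O(y^2\ln y),
$$

with $I_0$ and $I_1$ given in the Appendix. At $y=0$ the total coefficient of $J_y$ is therefore

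$$
2\big[(u+z)B_0(0)-J_u-J_z\big]+\tilde s^2J_x+\frac{8\Omega B_0(0)}D+\delta y .
$$

In the vacuum this is the light diagonal element of $\pi(0)+\delta\bar{\mathcal M}$, which vanishes. The coefficient of $J_y$ in the hypercharge term vanishes there as well.

The $J_y$ terms thus do not contribute to the tadpoles. Along a light direction, Eq. (4) gives $y=\mathcal O(n^2)$ at leading power. The $J_y$ terms are then of order $n^3\ln n$, and the terms quadratic in $y$ are of order $n^4\ln^2n$. Neither contributes to the second derivative.

Dropping them leaves the infrared-finite potential $\varepsilon^2U$, with

$$
\boxed{\begin{aligned}
U={}&\sum_{a=1,2}N_a\widehat W+\frac{g_1^2c^2}2\Big(\frac{\bar xJ_x}D-\bar J\Big)^2,\\
\widehat W={}&\Phi_F(u)+\Phi_S(x)+2f(x)+2J_uJ_z+2(u+z-y)(I_0+yI_1)\\
&+\frac{c^2\bar x^2J_x^2}{2D^2}-\frac{8\Omega}D\big[I(x,u,z)-I_0-yI_1\big]+J_x\,\delta x .
\end{aligned}}\tag{12}
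$$

Barred quantities, $b_0$ and $P$ are held fixed when differentiating.

The singlet tadpole condition shifts $m_S^2|\langle S\rangle|^2$ by $-\varepsilon^2U_\rho/2$, where subscripts denote derivatives in the vacuum. This term multiplies $e^{2\rho}$, so the singlet entries of the neutral mass matrix change by

$$
\delta M^2_{h_sh_s}=\frac{\varepsilon^2}{v_s^2}(U_{\rho\rho}-2U_\rho),\qquad
\delta M^2_{a_sa_s}=\frac{\varepsilon^2}{v_s^2}U_{\theta\theta}.
\tag{13}
$$

Each formula applies when the corresponding singlet is light.

## 4 Two-loop corrected Higgs boson masses in the complex NMSSM

Only the phases and the CP-odd tadpole conditions are new. With $\varphi_\lambda=\arg\lambda$ and $\varphi_\kappa=\arg\kappa$, let

$$
\chi=\varphi_\lambda+\varphi_s+\varphi_u,\qquad
\varphi_y=\varphi_\kappa-\varphi_\lambda+2\varphi_s-\varphi_u .
$$

A Peccei–Quinn rotation and an $R$ rotation make the higgsino mass and $\bar B$ real and positive. Equation (2) keeps its form, with

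$$
A=A_\lambda e^{i\chi},\qquad k=\frac{|\kappa|v_s}{\sqrt2}e^{-i\varphi_y},\qquad M_a\to M_ae^{i\chi}.
\tag{14}
$$

The derivation of Eq. (12) used real parameters only in the second line of Eq. (9). The condition there is now ${\rm Re}(e^{-i\chi}\delta A)=0$. In terms of the original $M_a$ it gives

$$
P=\bar J+\frac{4\bar xb_0\,{\rm Re}M_a}{\bar B\cos\chi}\qquad\text{(second scheme)}.
\tag{15}
$$

The cubic term of Eq. (1) is $\frac23{\rm Re}(Ke^{3\rho+3i\theta})$, with $K=\kappa A_\kappa\langle S\rangle^3$. The $\theta$ tadpole requires $\delta\,{\rm Im}K=\varepsilon^2U_\theta/2$. At fixed ${\rm Re}A_\kappa$ this implies $\delta\,{\rm Re}K=-t_w\,\delta\,{\rm Im}K$, where $t_w=\tan(\varphi_\kappa+3\varphi_s)$.

After $m_S^2$ is eliminated, the cubic term contributes $2{\rm Re}K$, $-6{\rm Re}K$ and $-6{\rm Im}K$ to the $\rho\rho$, $\theta\theta$ and $\rho\theta$ derivatives. Hence

$$
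\boxed{\begin{aligned}
\delta M^2_{h_sh_s}&=\varepsilon^2\,(U_{\rho\rho}-2U_\rho-t_wU_\theta)/v_s^2,\\
\delta M^2_{a_sa_s}&=\varepsilon^2\,(U_{\theta\theta}+3t_wU_\theta)/v_s^2,\\
\delta M^2_{h_sa_s}&=\varepsilon^2\,(U_{\rho\theta}-3U_\theta)/v_s^2 .
\end{aligned}}\tag{16}
$$

The poles of Eqs. (15) and (16) lie where the tadpole conditions of the scheme cannot be solved for ${\rm Im}A_\lambda$ or ${\rm Im}A_\kappa$.

Let $\mathcal R$ be the neutral Higgs mixing matrix. The squared pole mass of every light eigenstate $H_i$ is shifted by

$$
\delta M_{H_i}^2=\sum_{m,n\in\{h_s,a_s\}}\mathcal R_{im}\mathcal R_{in}\,\delta M^2_{mn}+\mathcal O(\varepsilon^2vM).
\tag{17}
$$

The factors $\mathcal R$ select the light singlet directions, for which Section 3.4 applies. Every term in Eq. (16) is proportional to $g_1^2$ or $g_2^2$, so there is no overlap with the gaugeless results [3].

## 5 Closed expressions

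In this section all quantities are evaluated in the vacuum after differentiation, and bars are omitted where no confusion can arise. We write $I=I(x,u,z)$ and

$$
Y=I-I_0-yI_1-b_0J_x .
$$

The terms of $\widehat W$ proportional to $\Omega$ then sum to $-8\Omega Y/D$.

### 5.1 Two light singlets

At tree level and leading power, $M^2_{h_sh_s}+\frac13M^2_{a_sa_s}=4|k|^2$, which is the squared singlino mass [14]. If both singlets are light, then $k=\mathcal O(v)$ can be neglected in $U$. The potential depends on $u$ alone, and Eq. (16) reduces to

$$
\delta M^2_{h_sh_s}=2\varepsilon^2|\lambda|^2uU'',\qquad \delta M^2_{a_sa_s}=\delta M^2_{h_sa_s}=0,
$$

where primes denote total derivatives with respect to $u$.

Equation (3) gives $y'=1-\eta$, with $\eta=xs^2/(4u)$. Condition (4) is therefore the alignment relation $M_{H^\pm}\simeq2|\mu|/\sin2\beta$ of [15]. At $\eta=1$,

$$
x'=D'=2,\qquad y''=-x''=\frac2x,\qquad
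\Big(\frac{\bar xJ_x}D\Big)'=2,\qquad \Big(\frac{\bar xJ_x}D\Big)''=\frac{2L_x-8}x .
$$

Both $w$ and $\Omega$ are proportional to $u$. The terms of Eq. (12) contribute as follows.

| Terms of $\widehat W$ | Contribution to $F\equiv\widehat W''$ |
|---|---|
| $\Phi_F$ | $12L_u^2-4L_u-4$ |
| $\Phi_S$ | $-6L_x^2-2L_x+20$ |
| $D$-term and the explicit $\bar J$ terms of $\delta x$ | $2L_x^2-2+4c^2$ |
| $P$ terms of $\delta x$ | $-6P/x$ |
| gaugino terms without $\Omega$, with the first term of $\delta x$ | $G$ |
| $-8\Omega Y/D$ | $-4\omega T$ |

We now set $Q=|\mu|$ and measure masses in units of $|\mu|$. Thus $u=1$ and $c^2=1-4/x$. With $X=\ln x$ and $Z=\ln z$, the product rule gives

$$
\begin{aligned}
G={}&4J_z-2J_x+2\sigma I''-4(I'-I_0')+\frac4x\big[I-I_0+(1+z)I_1\big]\\
&+(1+z)\,b_0\Big[2+\frac{4(X-2)}x\Big],\\
T={}&Y''+\Big(2-\frac4x\Big)Y'+\frac{4(3-x)}{x^2}\,Y,\\
Y'={}&I'-I_0'-2b_0X,\qquad Y''=I''-\frac{2I_1}x-b_0\Big[1+\frac{4-2X}x\Big].
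\end{aligned}\tag{18}
$$

Here $I'=I_{,u}+2I_{,x}$ and $I''=I_{,uu}+4I_{,xu}+4I_{,xx}-2I_{,x}/x$. With the functions $\phi$, $\Delta$ and $\Lambda$ of the Appendix, the derivatives listed there give

$$
\begin{aligned}
I-I_0&=\tfrac12(1-x-z)XZ+2xX-\tfrac52x-\tfrac12\Delta\phi+(1-z)\Lambda,\\
I'-I_0'&=-\tfrac12XZ+2X-1+\Lambda+\tfrac12(\sigma+2z)\phi,\\
I''&=1+\frac{5+XZ-2X-\sigma\phi}x\\
&\quad+\frac1\Delta\Big\{2z(2+2z-x)\phi+(x\sigma+8z)X+z\Big[x-z-3+\frac{4(1-z)}x\Big]Z\Big\},\\
I_1&=\frac{1+z}{1-z}\Lambda-\frac12,\qquad b_0=1+\frac{zZ}{1-z}.
\end{aligned}\tag{19}
$$

Adding the hypercharge term, we obtain

$$
\boxed{\begin{aligned}
\delta M^2_{h_sh_s}&=\frac{|\lambda|^2|\mu|^2}{(16\pi^2)^2}\Big[3g_2^2F(M_2)+g_1^2F(M_1)+8g_1^2\cos^22\beta\Big],\\
F&=18-\frac{16}x-2X-4X^2-\frac{6P}x+G-4\omega T .
\end{aligned}}\tag{20}
$$

In the first scheme the phases enter only through $\omega=s\sqrt z\cos(\arg M_a+\chi)$.

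Equation (10), without the light-doublet term, gives $V^{(1)\prime\prime}=4(X+\eta^2)-2L_x(1-\eta)^2$. The sum rule through two loops is therefore

$$
\begin{aligned}
\sum_{i\ \rm light}\big(\mathcal R_{ih_s}^2+\tfrac13\mathcal R_{ia_s}^2\big)M_{H_i}^2
={}&2|\kappa|^2v_s^2+8\varepsilon|\lambda|^2|\mu|^2(X+\eta^2)\\
&+\Delta_{\rm gl}+\delta M^2_{h_sh_s}+\mathcal O(v^2,\varepsilon vM),
\end{aligned}\tag{21}
$$

where $\Delta_{\rm gl}$ denotes the gaugeless two-loop terms of order $M^2$.

In the first scheme, the limits of light and heavy gauginos are

$$
\begin{aligned}
F\big|_{z=0}={}&-4X^2+20X-12-\frac{28}x-12\Big(1-\frac1x\Big)^2\ln(x-1)\\
&+4\Big(1-\frac2x\Big)\Big[{\rm Li}_2(1-x)-\frac{\pi^2}6\Big],
\end{aligned}\tag{22}
$$

$$
F\big|_{z\gg x}\simeq8Z(Z-X)-4X^2+28(X-Z)-22-\frac{16}x+\frac{8\pi^2}3 .
\tag{23}
$$

To indicate the size, we evaluate these formulae by hand in the first scheme. We take $\tan\beta=2$, so that $x=25/4$, together with $\lambda=0.65$, $g_2^2=0.41$, $g_1^2=0.13$ and $\mu=Q=1$ TeV. At $z=1$ one has $\phi=1.138$, $b_1-b_0=1.168$, $G=-11.72$ and $T=0.847$.

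| $M_1=M_2$ | $F$ | $\delta M^2_{h_sh_s}$ | Shift of a pure singlet at 95 GeV |
|---|---|---|---|
| $\ll\mu$ | $-19.5$ | $-440\ {\rm GeV}^2$ | $-2.3$ GeV |
| $+\mu$ | $-12.0$ | $-270\ {\rm GeV}^2$ | $-1.4$ GeV |
| $-\mu$ | $-13.7$ | $-310\ {\rm GeV}^2$ | $-1.6$ GeV |

The shifts scale as $\lambda^2\mu^2$. At $\mu=500$ GeV they are about half a GeV, but the neglected terms of relative order $v/M$ need no longer be small.

### 5.2 A light pseudoscalar

In the real NMSSM, $a_s$ can be light for any $k$. Condition (4) then holds by CP symmetry, so no alignment is required. The first $\theta$ derivatives of $u$, $x$, $y$, $\Omega$ and $w$ vanish, and Eqs. (2) and (3) give

$$
x_{\theta\theta}=-y_{\theta\theta}=-\frac{18uAk}x,\qquad
\Omega_{\theta\theta}=-9ukM_a,\qquad w_{\theta\theta}=-\frac{9k}{A+k}.
$$

We also have $\partial_\Omega\widehat W=-8Y/x$ and $\partial_w\widehat W=-\frac12s^2J_x(P-J_x)$. The squared hypercharge term does not contribute. Equation (13) becomes

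$$
\boxed{\;\delta M^2_{a_sa_s}=\frac{9\varepsilon^2\lambda^2k}x\sum_aN_a\Big[4M_aY-AC+(A+k)\frac{J_x(P-J_x)}x\Big],\;}
\tag{24}
$$

where $C=(\partial_x-\partial_y)\widehat W$. For any $Q$, with $\ell=L_x-1$,

$$
\begin{aligned}
C={}&-x(4\ell^2-5\ell+4)-P+2(\sigma-2\omega)I_{,x}-2(I-I_0)\\
&-2(u+z)(I_1+b_0L_x)-4\omega(I_1-b_0L_x)+8\omega Y/x .
\end{aligned}\tag{25}
$$

For $A_\lambda=A_\kappa=0$ the pseudoscalar is the $R$-axion of [16], and its tree-level and one-loop masses vanish at leading power. In the second scheme Eq. (24) then reduces to

$$
\delta M^2_{a_sa_s}=36\,\varepsilon^2\lambda^2k\sum_aN_aM_a\,\frac{I(x,u,z)-I(0,u,z)}x .
\tag{26}
$$

This is the leading-power mass generated by the gauginos, including its non-logarithmic part.

## 6 Consistency checks

*Supersymmetric limit.* For $x=y=u$ and $z=\Omega=0$ one has $f(u)=-J_u^2$. Equation (5) gives $W=\Phi_F+2\Phi_S-4J_u^2+J_u^2=0$, as required.

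*Scale independence of the potential.* The explicit scale dependence follows from $Q\partial_QJ_t=-2t$ and $Q\partial_QI(x,u,z)=2\sum_{t=x,u,z}(J_t-t)$. In units of $\varepsilon N_a$, the one-loop running is

$$
\frac{du}{d\ln Q}=-4u,\qquad \frac{dm^2_{H_{u,d}}}{d\ln Q}=-4z,\qquad \frac{dB}{d\ln Q}=4M_a .
$$

Acting on Eq. (10), it produces

$$
16uJ_u-8(u+z)(J_x+J_y)+(J_x-J_y)\big(16\Omega/D-2\tilde s^2D\big).
$$

When $Q\partial_QW$ is added, all field-dependent logarithms cancel. Up to a constant, the remainder is

$$
-8\big[u(m_{H_u}^2+m_{H_d}^2+2z+|B|^2)-2\Omega\big].
$$

The running of the tree-level potential cancels this remainder if the two-loop equations contain, in units of $\varepsilon^2N_a|\lambda|^2$,

$$
\begin{gathered}
\frac{d\ln\kappa}{d\ln Q}=-3\frac{d\ln S}{d\ln Q}=12,\qquad \frac{dA_\kappa}{d\ln Q}=24(A_\lambda-M_a),\\
\frac{dm_S^2}{d\ln Q}=8\big[m_S^2+m_{H_u}^2+m_{H_d}^2+|A_\lambda|^2+2|M_a|^2-2{\rm Re}(M_aA_\lambda^*)\big].
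\end{gathered}
$$

These are the known coefficients [1, 11]. The scale dependence of $g_1^2\Xi^2/2$ cancels separately against the hypercharge trace term in the running of $m^2_{H_{u,d}}$.

*Scale independence of the sum rule.* In the first scheme, the six rows of the first table in Section 5.1 contribute

$$
8-48L_u,\qquad 24L_x+4,\qquad -8L_x,\qquad -12,\qquad 16(L_u+L_x-1),\qquad 0
$$

to $Q\partial_QF$. Their sum is $32X-16$. In the one-loop term of Eq. (21), both $|\lambda|^2$ and $u$ run at the relative rate $-4\varepsilon N_a$, while $x$ and $\tan\beta$ do not run at this order. This gives $-32(X+1)+48$ in the same units, and the two contributions cancel. At a general scale one therefore adds $(16X-8)\ln(Q^2/|\mu|^2)$ to $F$.

*Heavy gauginos.* Individual terms of $G$ and $\omega T$ grow like $z$ and $z^{3/2}$. With $M_{H^\pm}$ on shell, this growth must be absorbed by the counterterms. Expanding Eq. (19) gives $T\to0$ faster than $z^{-1/2}$, and

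$$
G\to8Z(Z-X)+12X-16Z-4+\tfrac83\pi^2 .
$$

Only the logarithms and constants of Eq. (23) remain.

## 7 Summary and Outlook

We have extended the two-loop prediction for light singlet-like NMSSM Higgs bosons beyond the gaugeless limit. Equations (12), (16) and (17) contain every two-loop term of order $M^2$ that involves the electroweak gauge couplings, for real and complex parameters and in both schemes of [2]. Equations (20) and (24) give closed forms for two light singlets and for a light pseudoscalar. For large $\lambda$ and TeV-scale higgsinos the corrections exceed 1 GeV.

The formulae have not been implemented in a spectrum generator. The next term in the expansion is the singlet–doublet mixing of order $\varepsilon^2vM$, which requires the two-loop potential to second order in the light doublet. It would also affect the decay widths of the singlet-like states. Three-loop top/stop terms remain a further source of uncertainty.

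## Appendix: Loop functions

The one-loop function is

$$
B_0(p^2)=-\int_0^1dt\,\ln\frac{tu+(1-t)z-t(1-t)p^2-i0}{Q^2},\qquad B_0(0)=-\frac{J_u-J_z}{u-z}.
$$

With $\Delta=x^2+u^2+z^2-2xu-2xz-2uz$, the two-loop vacuum integral is [9, 17]

$$
\begin{aligned}
I(x,u,z)={}&\tfrac12\big[(x-u-z)L_uL_z+(u-x-z)L_xL_z+(z-x-u)L_xL_u\big]\\
&+2(xL_x+uL_u+zL_z)-\tfrac52(x+u+z)-\tfrac12\Delta\,\phi .
\end{aligned}
$$

The function $\phi$ is totally symmetric. For $x,u\le z$, with $a_\pm=[z\pm(x-u)-\sqrt\Delta]/(2z)$,

$$
\sqrt\Delta\,\phi=2\ln a_+\ln a_--\ln\frac xz\ln\frac uz-2{\rm Li}_2(a_+)-2{\rm Li}_2(a_-)+\frac{\pi^2}3 .
$$

It obeys

$$
\Delta\,\partial_x\phi=(u+z-x)\phi+\frac{u-z}x\ln\frac zu+\ln\frac{x^2}{uz},
$$

from which

$$
\begin{aligned}
I_{,x}&=\tfrac12(L_uL_z-L_xL_u-L_xL_z)+L_x-\tfrac12+\tfrac12(u+z-x)\phi,\\
I_{,xx}&=\frac{1-L_x}x+\frac{2xuz\,\phi+u(u-x-z)\ln(x/u)+z(z-x-u)\ln(x/z)}{x\Delta},\\
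I_{,xu}&=\frac{z(z-x-u)\phi+(x-u+z)L_x+(u-x+z)L_u-2zL_z}\Delta .
\end{aligned}
$$

The other derivatives follow by symmetry. With $\Lambda={\rm Li}_2(1-z/u)$, the coefficients of the small-$y$ expansion are

$$
\begin{aligned}
I_0&=(z-u)\Lambda-zL_uL_z-\tfrac12(u-z)L_u^2+2uL_u+2zL_z-\tfrac52(u+z),\\
I_1&=-\frac{(u+z)^2+2J_uJ_z-2uJ_u-2zJ_z+(u+z)I_0}{(u-z)^2}.
\end{aligned}
$$

Finally, $\partial_uI_0=-\Lambda-\frac12(L_u-1)^2$ and $\partial_u^2I_0=B_0(0)/u$. The singularities at $z=u$ and $\Delta=0$ are removable.
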